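\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPR}{\texttt{OPR}\xspace}
\newcommand{\OPRmin}{\texttt{OPR-min}\xspace}
\newcommand{\OPRmax}{\texttt{OPR-max}\xspace}
\newcommand{\DTPRmin}{\texttt{DTPR-min}\xspace}
\newcommand{\DTPRmax}{\texttt{DTPR-max}\xspace}
\newcommand{\VA}{V_{\mathrm{ALG}}}
\newcommand{\VO}{V_{\mathrm{OPT}}}

\title{The Online Pause and Resume Problem:\\
A Short Proof, a Correction, and the Optimal Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online pause and resume problem, a player accepts $k$ prices from a
sequence and pays for every switch between accepting and rejecting.
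Lechowicz et al.\ state that their double-threshold algorithms are
$\alpha$-competitive for minimization and $\omega$-competitive for
maximization, and that both ratios are optimal. We give one short argument
for the two upper bounds. It proves the maximization theorem as stated. The
minimization theorem is false as stated, as an input with three prices
shows. We prove it with the same thresholds and the same $\alpha$ after
changing one line of the algorithm. The two optimality claims are also
false, and we determine the optimal deterministic ratios that replace them.
\end{abstract}

\section{Introduction}

This paper revisits the \emph{online pause and resume problem} (\OPR) of
Lechowicz et al.~\cite{LCZ}. A player must buy (\OPRmin) or sell (\OPRmax)
$k$ units before a deadline, at most one per step, and pays $\beta$ for each
pause and each resumption. The model describes a computing job that can be
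suspended while electricity is carbon-intensive.

The main results of \cite{LCZ} concern two algorithms, \DTPRmin and \DTPRmax.
Theorems~4 and~5 there assert competitive ratios $\alpha$ and $\omega$, and
Theorems~8 and~9 assert that no deterministic algorithm does
better.\footnote{All references to \cite{LCZ} are to the arXiv text.}
Our aim is a simpler proof. \textbf{Only Theorem~5 can be proved exactly as
written, because Theorems~4, 8 and~9 are false.} We refute those three and
prove a corrected form of each, over the full original range of parameters.

\smallskip\noindent\textbf{Contributions.}

\paragraph{Algorithmic idea: Best fit.}
\DTPRmin uses up its $k$ thresholds in a fixed order, so an excellent price
may consume the most lenient one. We instead let each accepted price consume
the \emph{strictest} unused threshold that it meets. Nothing else changes.

\paragraph{Main results.}
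A single lemma (Lemma~\ref{lem:key}) gives the ratio $\alpha$ for the
repaired \DTPRmin and the ratio $\omega$ for the original \DTPRmax. Its proof
takes the first unused threshold, bounds the optimum by that threshold plus
the excess of each price over it, and checks that the algorithm collects
every excess. It needs no worst-case sequences, no enumeration of switching
patterns, and no separate computation for the two variants. Apart from
Section~\ref{sec:upper}, the proofs in this paper serve only to show that the
corrections are necessary and to find the optimal ratios.

\paragraph{Case study.}
Section~\ref{sec:case} gives an input on which $\alpha=4$ while the original
\DTPRmin has ratio $95/22$. For large price ranges, the original algorithm
misses its stated ratio by a factor of at least $k-o(1)$.

\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Prices $c_1,\dots,c_T\in[L,U]$ arrive one at a time, where $0<L\le U$ and
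$T\ge k$ are known. On seeing $c_t$ the player fixes $x_t\in\{0,1\}$, subject
to $\sum_t x_t=k$. We put $x_0=x_{T+1}=0$, and each change of $x_t$ costs
$\beta>0$. Thus each \emph{run} (maximal block of acceptances) costs
$s=2\beta$. The cost in \OPRmin is $\sum_t c_tx_t+s\cdot\mathrm{runs}(x)$, and
the profit in \OPRmax is $\sum_t c_tx_t-s\cdot\mathrm{runs}(x)$. For \OPRmax
we assume $\beta<kL/2$, as in \cite{LCZ}; otherwise the optimal profit need
not be positive.

\paragraph{One notation for both variants.}
Put $\Delta=U-L$ and $D=\Delta-s$. The \emph{quality} $z_t\in[0,\Delta]$ of
step $t$ is $U-c_t$ in \OPRmin and $c_t-L$ in \OPRmax. Its \emph{gain}, and
the \emph{value} of a schedule, are
\[
 g_t=z_t-s(1-x_{t-1}),\qquad
 V(x)=\sum_t x_tg_t=\sum_t x_tz_t-s\cdot\mathrm{runs}(x).
\]
The cost is $kU-V$ and the profit is $kL+V$. Let $\VA$ be the value obtained
by an algorithm and $\VO$ the largest value of any schedule.

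\paragraph{Competitive analysis.}
An algorithm is $r$-competitive exactly when $\VA\ge f(\VO)$ on every input,
where $f$ is the affine function of slope $\lambda$ in this table.
\[
\begin{array}{c|c|c|c}
 & f(v) & \lambda & d\\ \hline
\text{\OPRmin} & kU-r(kU-v) & r & (1-1/r)(U+s/k)-s\\
\text{\OPRmax} & (kL+v)/r-kL & 1/r & (r-1)(L-s/k)-s
\end{array}
\]
The last column is the solution of $f(k(d+s)-s)=-s$. Hence, for every $a$,
\begin{equation}\label{eq:F}
 F(a):=f\bigl(k(a+s)-s\bigr)=k\lambda(a-d)-s .
\end{equation}
Since $\VO\le k\Delta-s$, a value of $S:=F(D)$ suffices on every input.

\subsection{Background: The Thresholds of \texttt{DTPR}}

Define $q=1+1/(k\lambda)$, the \emph{levels} $d_i=dq^{i-1}$, and their sums
$G_j=d_1+\dots+d_j$. From $d_{i+1}-d_i=d_i/(k\lambda)$ we get
$d_{j+1}=d+G_j/(k\lambda)$, that is,
\begin{equation}\label{eq:balance}
 F(d_{j+1})=G_j-s\qquad(0\le j\le k).
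\end{equation}
The ratios of \cite{LCZ} are the positive solutions of
\begin{align}
 \frac{U-L-2\beta}{U(1-\frac1\alpha)-2\beta(1-\frac1k+\frac1{k\alpha})}
 &=\Bigl(1+\frac1{k\alpha}\Bigr)^k,\label{eq:alpha}\\
 \frac{U-L-2\beta}{L(\omega-1)-2\beta(1-\frac1k+\frac\omega k)}
 &=\Bigl(1+\frac\omega k\Bigr)^k.\label{eq:omega}
\end{align}
With denominators cleared, both equations say $d_{k+1}=D$. In each case the
solution is unique and exceeds $1$.\footnote{For $r\le1$ we have $d\le-s$,
so $dq^k<-s\le D$. For large $r$ we have $dq^k>D$. As a function of
$1/\lambda$, the derivative of $dq^k$ is $q^{k-1}$ times a nonconstant affine
function. So $dq^k$ has at most one critical point and equals $D$ exactly once.}

\section{Double Threshold Algorithms: First Fit and Best Fit}

Algorithm~\ref{alg} keeps a set $I$ of unused indices. Acceptances in
line~\ref{line:force} are \emph{forced}, and all others are \emph{voluntary}.

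\begin{algorithm}[h]
\caption{Double threshold algorithm with levels $d_1,\dots,d_k$}\label{alg}
\begin{algorithmic}[1]
\State $I\gets\{1,\dots,k\}$
\While{$I\ne\emptyset$ and a price $c_t$ arrives}
 \If{$|I|=T-t+1$} accept $c_t$ and all later prices, and stop\label{line:force}
 \ElsIf{$g_t\ge d_{\min I}$} accept $c_t$
  \State delete from $I$ the index $\min I$ (\emph{first fit}) or
   $\max\{i\in I:d_i\le g_t\}$ (\emph{best fit})
 \Else\ reject $c_t$
 \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

In \OPRmin, the test $g_t\ge d_i$ reads $c_t\le u_i:=U-d_i$ after an
acceptance and $c_t\le\ell_i:=u_i-s$ otherwise. In \OPRmax, it reads
$c_t\ge\ell_i:=L+d_i$ after an acceptance and $c_t\ge u_i:=\ell_i+s$
otherwise. For $r=\alpha$ and $r=\omega$ these are the thresholds of
\cite[Definitions 1 and 2]{LCZ}. So \emph{first fit is exactly \DTPRmin and
\DTPRmax}.

\section{Main Results}

We begin with the upper bounds, which hold for every $T\ge k$.

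\begin{theorem}\label{thm:min}
For every $\beta>0$, \DTPRmin with best fit in place of first fit is
$\alpha$-competitive for \OPRmin, with $\alpha$ given by \eqref{eq:alpha}.
\end{theorem}

\begin{theorem}\label{thm:max}
For every $\beta\in(0,kL/2)$, the original \DTPRmax is $\omega$-competitive
for \OPRmax, with $\omega$ given by \eqref{eq:omega}.
\end{theorem}

Theorem~\ref{thm:max} is \cite[Theorem 5]{LCZ}. Theorem~\ref{thm:min} differs
from \cite[Theorem 4]{LCZ} only in the deletion rule, and some change to the
algorithm is unavoidable.

\begin{proposition}\label{prop:false}
The original \DTPRmin is not $\alpha$-competitive in general. For fixed
$k\ge2$, $L$ and $\beta$, its competitive ratio is at least $(k-o(1))\alpha$
as $U\to\infty$.
\end{proposition}

We turn to optimality. Write $y^+=\max\{y,0\}$, and let $r^*$ be the smallest
$r\ge1$ with
\begin{equation}\label{eq:star}
 H:=d+d^+(q+\dots+q^{k-1})=S .
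\end{equation}
When $d\ge0$ this says $d_{k+1}=D-s/(k\lambda)$. It is then
\eqref{eq:alpha} with $2\beta/(k\alpha)$ subtracted from the numerator, or
\eqref{eq:omega} with $2\beta\omega/k$ subtracted.

\begin{theorem}\label{thm:opt}
Let $T\ge k(k+3)$.
\begin{enumerate}
\item[(a)] In either variant, no deterministic algorithm has ratio below $r^*$.
\item[(b)] The ratio $r^*$ is attained in \OPRmax for all $\beta\in(0,kL/2)$.
 It is attained in \OPRmin if $k=1$, or $d\le0$ at $r=r^*$, or
 $r^*\ge1+2k\beta/(kL+2\beta)$.
\item[(c)] The optimal ratio is strictly below $\omega$ in \OPRmax for all
 $\beta\in(0,kL/2)$, and strictly below $\alpha$ in \OPRmin for all
 $\beta\in(0,\Delta/2)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app} determines the optimal ratio in the remaining cases of
\OPRmin. Part~(c) refutes \cite[Theorems 8 and 9]{LCZ}. For a quick check,
take $k=1$. Every schedule then costs one price plus $s$, so the optimal
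ratio is the $1$-min search ratio $\sqrt{(U+s)/(L+s)}$ of \cite{EFKT}.
Equation~\eqref{eq:alpha} becomes $(L+s)\alpha^2=U+s+s\alpha$, whose positive
root is larger.

\section{Proofs}

\subsection{Competitive Results}\label{sec:upper}

\begin{lemma}\label{lem:key}
Let $r\ge1$ be such that $d\ge0$ and $G_k\ge S$. Then first fit is
$r$-competitive for \OPRmax. If also $S+s\le kD$, then best fit is
$r$-competitive for \OPRmin.
\end{lemma}

\begin{proof}
If all $k$ acceptances are voluntary, then $\VA\ge G_k\ge S$ and we are done.
Otherwise, let $j+1$ be the smallest index that is never deleted, and put
\[
 \tau=d_{j+1}+s,\qquad e_t=(z_t-\tau)^+ .
\]
Every schedule has $k$ steps and at least one run, so
$\VO\le k\tau-s+\sum_te_t$. By \eqref{eq:balance},
\begin{equation}\label{eq:dual}
 f(\VO)\le G_j-s+\lambda\sum_te_t .
\end{equation}
The forced steps form one block, so
\begin{equation}\label{eq:primal}
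 \VA\ge\sum_{t\text{ voluntary}}g_t+\sum_{t\text{ forced}}z_t-s .
\end{equation}
A step with $g_t<d_{j+1}$ has $e_t=0$, because $z_t\le g_t+s$. This covers
all rejected steps, since the levels are nondecreasing and $\min I\le j+1$
throughout. It therefore suffices to show that, in \eqref{eq:primal}, the
step deleting an index $i\le j$ contributes at least $d_i+\lambda e_t$, and
every other accepted step contributes at least $\lambda e_t$.

\emph{First fit, $\lambda\le1$.} The step deleting $i\le j$ has
$g_t-d_i\ge\max\{0,\,z_t-s-d_{j+1}\}=e_t$. Every other accepted step is
forced and contributes $z_t\ge e_t$.

\emph{Best fit, $\lambda\ge1$.} The step deleting $i\le j$ did not choose the
available index $j+1$. So $d_i\le g_t<d_{j+1}$ and $e_t=0$. Every other
accepted step contributes at least $(z_t-s)^+$. This is enough if $e_t=0$.
If $e_t>0$, then $z_t\le\Delta$, $\lambda\ge1$ and \eqref{eq:F} give
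\[
 z_t-s-\lambda(z_t-\tau)\ \ge\ D-\lambda(D-d_{j+1})
 \ \ge\ D-\lambda(D-d)\ =\ D-\frac{S+s}{k}\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:min} and~\ref{thm:max}]
Take $r=\alpha$ or $r=\omega$. Then $d_{k+1}=D$, so $S=G_k-s$ by
\eqref{eq:balance}. If $D\ge0$, then $0\le d_i\le D$ for all $i\le k$. Hence
$S+s=G_k\le kD$, and Lemma~\ref{lem:key} applies. If $D<0$, then
$d=D/q^k>D$, so no run is opened voluntarily. The algorithm takes the last
$k$ prices, and $\VA\ge-s=F(d)\ge F(D)=S$.
\end{proof}

\subsection{Lower Bound Analysis and Optimality}\label{sec:lower}

The lower bounds in \cite{LCZ} use \eqref{eq:balance} with $j=k$ for a player
who has already finished. But the term $-s$ in \eqref{eq:balance} pays for a
final forced run, which that player never opens. Equation~\eqref{eq:star}
removes this extra charge.

\paragraph{The adversary.}
We use the adversary of \cite{LCZ} with adjustable levels
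$a_1,\dots,a_k\in[-s,D]$. Suppose the player has made $j<k$ acceptances. The
adversary shows quality $0$ if $x_{t-1}=1$, and quality $a_{j+1}+s$ otherwise.
So the $i$th acceptance has gain $a_i$ if it opens a run and gain $0$ if not.
This phase ends when the player \emph{finishes}, or when it \emph{stalls} by
rejecting $k$ consecutive offers of $a_{j+1}+s$. The phase lasts at most
$k(k+1)$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
At $r=1$ we have $H=-s\le k\Delta-s=S$. At $r=\alpha$ or $r=\omega$ we have
$H\ge G_k=S+s>S$. By continuity, $r^*$ exists and is smaller than $\alpha$ or
$\omega$, respectively. In (a) and (b) we take $r=r^*$.

(a) If $d\ge0$, put $a_i=d_i$ and $B_j=G_j$. If $d<0$, put $a_i=d$ and
$B_j=0$. In both cases $a_{j+1}\ge d\ge-s$ and
$F(a_{j+1})=B_j-s\le H=F(D)$, so the levels lie in $[-s,D]$. The first $j<k$
acceptances gain at most $B_j$ in total. All $k$ gain at most $H$, because
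the first one opens a run.

If the player finishes, show quality $\Delta$ until the end. Then
$\VA\le H=S=f(\VO)$. If it stalls after $j$ acceptances, show quality $0$
until the end. It must open another run, while the optimum can take the $k$
rejected offers. So $\VA\le B_j-s=F(a_{j+1})\le f(\VO)$. Either way, the ratio
is at least $r^*$.

(b) Suppose $d>0$ and $k\ge2$. Then $G_k=H=S$, so Lemma~\ref{lem:key}
applies. In \OPRmin we have $S=kU-r(kL+s)$, and the lemma's condition
$S+s\le kD$ is exactly $r\ge1+ks/(kL+s)$.

Suppose instead that $d\le0$ or $k=1$, so that $S=d$. Put $\tau=d+s\ge0$. Use
a single run, starting at the first $t\le T-k$ with $z_t\ge\tau$, or at
$T-k+1$ if there is none. In the first case $\VA\ge d=S$. In the second,
\[
 f(\VO)\le-s+\lambda\sum_{t>T-k}(z_t-\tau)^+,
 \qquad \VA=-s+\sum_{t>T-k}z_t,
\]
so we need $\lambda(z-\tau)^+\le z$ on $[0,\Delta]$. This is clear for
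$\lambda\le1$. For $\lambda\ge1$ it suffices to check $z=\Delta$. By
\eqref{eq:F}, $k\lambda(\Delta-\tau)=S+s=\tau$. Hence $\tau\le\Delta$ and
$\lambda(\Delta-\tau)=\tau/k\le\Delta$.

(c) For \OPRmax, use (b) and $r^*<\omega$. For \OPRmin with $D>0$, at
$r=\alpha$ we have $d>0$, $G_k>S$ and $S+s=G_k<kD$. These strict inequalities
persist for slightly smaller $r$, and Lemma~\ref{lem:key} applies there.
\end{proof}

\section{Case Study: Where First Fit Fails}\label{sec:case}

The proof of \cite[Theorem 4]{LCZ} asserts that if exactly $j$ acceptances
are voluntary, then all prices exceed $\ell_{j+1}$. This holds for the
rejected prices but can fail for the accepted ones, which the optimum may
also use. The proof for \DTPRmax has the same gap. There it is harmless,
because the excesses in \eqref{eq:dual} have weight $\lambda\le1$. For
minimization they have weight $\alpha>1$.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
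Take $k=2$, $T=3$, $L=4$, $U=87$ and $\beta=1$. Then $\alpha=4$, since both
sides of \eqref{eq:alpha} equal $81/64$. The thresholds are
$(\ell_1,u_1)=(21,23)$ and $(\ell_2,u_2)=(13,15)$. On the prices
\[
 4,\quad 16,\quad 87,
\]
\DTPRmin accepts $4$, rejects $16>u_2$, and is forced to accept $87$. It pays
$4+87+4=95$. The optimum pays $4+16+2=22$, and $95>4\cdot22$. (Best fit
assigns the price $4$ to index $2$ and then accepts $16\le u_1$.)

Now fix $k\ge2$, $L$ and $\beta$, and let $U\to\infty$. In terms of prices,
\eqref{eq:balance} reads
\[
 \alpha(k\ell_{j+1}+s)=u_1+\dots+u_j+(k-j)U+s,\qquad \ell_{k+1}=L.
\]
We also have $0<u_i\le u_1$ and $U/\alpha\le u_1\le U/\alpha+s$. The case
$j=k$ gives $U/\alpha\le\alpha(kL+s)\le k(U/\alpha+s)+s$, so
$\alpha\to\infty$ and $\alpha=o(U)$. The case $j=k-1$ then gives
$\alpha\ell_k\le U/k+o(U)$.

Present $k-1$ copies of $L$, then $u_k+\beta$, then $U$. The original
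algorithm rejects only $u_k+\beta$ and pays at least $U$. The first $k$ steps
cost $\ell_k+O(1)$, so $\alpha$ times the optimal cost is at most
$U/k+o(U)$.
\end{proof}

\section{Related Work}

\paragraph{Online search.}
The closest work is \cite{LCZ}, from which we take the problem, the
thresholds, the balancing identity \eqref{eq:balance} and the adversary.
Charging $2\beta$ to the first step of each run restates Observation~3 there.
The geometric thresholds come from the $k$-search algorithms of Lorenz,
Panagiotou and Steger~\cite{LPS}, which extend the reservation price rule of
El-Yaniv et al.~\cite{EFKT}. A fractional version of \OPR is studied in
\cite{LCS}; we neither use nor assess its results. We know of no earlier
correction or shorter proof of the theorems in \cite{LCZ}.

\paragraph{Primal--dual analysis.}
Inequality \eqref{eq:dual} is weak linear programming duality, a standard
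tool for online algorithms~\cite{BN}. Wang et al.~\cite{WNS} use the same
form of dual for rate-limited selling without switching costs.

\paragraph{Revenue management.}
The names first fit and best fit are borrowed from bin packing. Keeping
lenient thresholds in reserve resembles nested booking limits~\cite{BQ}, and
Ma, Simchi-Levi and Teo~\cite{MST} also assign arrivals to individual units
of inventory. Our contribution is the use of such a rule to obtain
\eqref{eq:dual} term by term in the minimization problem.

\section{Conclusion}

Both upper bounds for \OPR follow from comparing the algorithm and the optimum
with the first unused threshold. For maximization this proves the stated
theorem. For minimization it proves the stated ratio once thresholds are
consumed by best fit. Neither ratio is optimal, and Theorems~\ref{thm:opt}
and~\ref{thm:rest} give the optimal ones for $T\ge k(k+3)$. We have not
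determined the optimal ratios for shorter horizons.

\appendix
\section{The Remaining Cases of \OPRmin}\label{app}

Consider \OPRmin with $k\ge2$ and $d>0$ at $r=r^*$. This includes every case
not settled by Theorem~\ref{thm:opt}(b). The levels must now also guard
against one very good price arriving just after a stall.

For $r\ge1$, set $A_0=0$. For $0\le j<k$, put $\gamma_j=\min\{D,S-A_j\}$, let
$a_{j+1}$ be the largest $a$ satisfying
\begin{align}
 F(a)&\le A_j-s,\label{eq:i}\\
 F(a)+\lambda(\gamma_j-a)&\le A_j+\gamma_j-s,\label{eq:ii}
\end{align}
and put $A_{j+1}=A_j+a_{j+1}$. At least one of the two inequalities is tight
at $a=a_{j+1}$. Explicitly,
\[
 a_{j+1}=\min\Bigl\{d+\frac{A_j}{k\lambda},\
 \frac{k\lambda d+A_j-(\lambda-1)\gamma_j}{(k-1)\lambda}\Bigr\}.
\]
This is a fixed nondecreasing function of $A_j$. So either
$0<a_1\le\dots\le a_k$, or all $a_i\le0$.

\begin{theorem}\label{thm:rest}
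Let $r_0=kU/(kL+s)$. The equation $A_k=S$ has a root $r\in[r^*,r_0)$. For
$T\ge k(k+3)$, this root is the optimal deterministic competitive ratio.
\end{theorem}

\begin{proof}
\emph{Existence.} At $r^*$, induction gives $A_j\le G_j$, so
$A_k\le G_k=S$. Also $S>0$ there, so $r^*<r_0$. At $r_0$ we have $S=0$, and
$d>0$ because $d$ increases with $r$. By \eqref{eq:F}, $D>d$. Hence
$\gamma_0=0$, $a_1=d>0$ and $A_k>S$. Continuity gives a root, which we now fix.

\emph{Two estimates.} Since $A_k=S>0$, the levels are positive and
nondecreasing. Moreover $a_{j+1}\le d+S/(k\lambda)<D$ by \eqref{eq:F}. Thus
\[
 0<a_{j+1}\le\gamma_j\le D,\qquad S\le kD .
\]
Next we claim that
\begin{equation}\label{eq:slope}
 \lambda(D-a_1)\le\Delta .
\end{equation}
We have $S=F(a_1)+k\lambda(D-a_1)$. If \eqref{eq:i} is tight for $j=0$, then
$k\lambda(D-a_1)=S+s\le kD+s$. If \eqref{eq:ii} is tight, then
$\gamma_0\le D$ and $\lambda\ge1$ give $F(a_1)\ge D-s-\lambda(D-a_1)$, so
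$(k-1)\lambda(D-a_1)\le(k-1)D+s$. Either bound implies \eqref{eq:slope}.

\emph{Lower bound.} Run the adversary of Section~\ref{sec:lower} with the
levels $a_i$. If the player finishes, or stalls at a $j$ for which
\eqref{eq:i} is tight, conclude as in Theorem~\ref{thm:opt}(a). Otherwise it
stalls at a $j$ for which \eqref{eq:ii} is tight. Show quality $\gamma_j+s$
once, and then quality $0$, until the player rejects an offer or finishes.
This takes at most $k$ steps, and the player's total gain is at most
$A_j+\gamma_j\le S$.

If the player has finished, show quality $\Delta$ until the end, so that
$\VA\le S=f(\VO)$. If not, show quality $0$ until the end, so that
$\VA\le A_j+\gamma_j-s$. The optimum can take the last $k-1$ offers of the
stall together with the offer $\gamma_j+s$. Hence
$f(\VO)\ge F(a_{j+1})+\lambda(\gamma_j-a_{j+1})\ge\VA$.

\emph{Upper bound.} Run best fit with the levels $a_i$ and one extra rule: once
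the voluntary gains sum to at least $S$, accept every price until the job is
finished. The later gains are then nonnegative, so $\VA\ge S$. Assume
therefore that the rule never fires. Since $A_k=S$, some index is never
deleted. Let $j+1$ be the smallest one, and put $a=a_{j+1}$ and $\tau=a+s$.

Call a step \emph{high} if $z_t>\tau$. As in Lemma~\ref{lem:key}, a high step
is either forced or deletes an index above $j+1$. Call a high step an
\emph{opener} if it is voluntary and $x_{t-1}=0$. Let $y$ be an optimal
schedule, let $Y$ be its set of high steps, and let $m$ be the number of
openers in $Y$. Dropping nonnegative terms from \eqref{eq:primal} gives
\begin{equation}\label{eq:A}
 \VA\ge A_j-s+\sum_{t\in Y}z_t-ms .
\end{equation}
Between consecutive openers $t<t'$ of $Y$, the algorithm pauses at some step
$p$ with $x_{p-1}=1$ and $x_p=0$. There $z_p=g_p<a=\tau-s$. The schedule $y$
either uses $p$ or opens a new run in $(p,t']$. In both cases it loses $s$
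relative to a single run of quality $\tau$. Therefore
\begin{equation}\label{eq:O}
 f(\VO)\le F(a)+\lambda\sum_{t\in Y}(z_t-\tau)-\lambda(m-1)^+s .
\end{equation}
By \eqref{eq:slope} and $\lambda\ge1$, every high step satisfies
$\lambda(z_t-\tau)\le z_t$, and hence also $\lambda(z_t-\tau-s)\le z_t-s$.

If $m=0$, then \eqref{eq:i} and the first of these bounds show that the right
side of \eqref{eq:O} is at most that of \eqref{eq:A}. If $m\ge1$, choose one
opener $t_0\in Y$ and let $g=z_{t_0}-s\le D$. The extra rule never fired, so
$A_j+g<S$ and thus $g\le\gamma_j$. Because $\lambda\ge1$, inequality
\eqref{eq:ii} stays true with $g$ in place of $\gamma_j$:
\[
 F(a)+\lambda(z_{t_0}-\tau)\le A_j-s+(z_{t_0}-s).
\]
Add $\lambda(z_t-\tau-s)\le z_t-s$ for each of the other $m-1$ openers in $Y$,
and $\lambda(z_t-\tau)\le z_t$ for each remaining step of $Y$. By
\eqref{eq:A} and \eqref{eq:O}, the sum gives $f(\VO)\le\VA$.
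\end{proof}

\end{document}
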